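\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\size}{\operatorname{size}}
\newcommand{\Var}{\operatorname{Var}}

\title{The least area of a surface through many points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The shortest closed path through $n$ uniform random points of a bounded set $G\subset\R^d$ has length asymptotically proportional to $|G|^{1/d}n^{1-1/d}$. When they proved this in 1959, Beardwood, Halton and Hammersley suggested an extension to the surfaces of Plateau and Douglas. We consider the least volume of a triangulated $k$-sphere whose vertices are exactly the sample points. Divided by $|G|^{k/d}n^{1-k/d}$, it converges almost surely to a constant $\beta_{k,d}$. We show that $\beta_{k,d}>0$ if $d\ge(k-1)^2+2$ and that $\beta_{k,d}=0$ if $k<d\le(k-1)^2$. Thus the expected law holds for two-dimensional surfaces in every dimension $d\ge3$, but fails for hypersurfaces in every dimension $d\ge4$. For each $k\ge3$ only the critical dimension $d=(k-1)^2+1$ is left undecided. As an application we obtain the same law for surfaces of genus zero spanning given generic polygons.
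\end{abstract}

\noindent\textit{AMS subject classifications.} Primary 60D05; secondary 60F15, 05E45.

\noindent\textit{Key words.} Euclidean functionals, Plateau's problem, spanning spheres, subadditivity.

\section{Introduction}

The probabilistic study of Euclidean optimization problems rests on the theorem of Beardwood, Halton and Hammersley \cite{BHH}. If $n$ points are chosen independently and uniformly from a bounded set $G\subset\R^d$, $d\ge2$, of volume $|G|>0$, then the length $L_n$ of the shortest closed path through them satisfies
\begin{equation}\label{bhh}
\lim_{n\to\infty}\frac{L_n}{n^{1-1/d}}=\beta_{1,d}\,|G|^{1/d}\qquad\text{a.s.},
\end{equation}
where $\beta_{1,d}>0$ does not depend on $G$. The authors of \cite{BHH} named the problems of Plateau and Douglas, on surfaces of least area, as a direction in which (\ref{bhh}) might be generalized.

Analogues of (\ref{bhh}) are now known for trees, matchings and many other graphs \cite{Steele81,Steele97,Yukich98}. Steele \cite{Steele82} treated minimal triangulations in the plane. Yukich \cite{Yukich99} extended that work to Steiner triangulations and to a three-dimensional version of them, which he called the probabilistic Plateau functional and presented as progress on the question in \cite{BHH}. These functionals concern subdivisions of the ambient space. A single closed surface of least area through given points was proposed as an object model by O'Rourke \cite{ORourke}. Random spanning spheres and discs have been studied when the simplices are present, or weighted, independently of one another \cite{BLP,GHL,LT}. We know of no limit theorem for the least area of a spanning sphere of a Euclidean sample.

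We prove such a theorem, and we find that its extension to surfaces of dimension $k\ge3$ has a threshold near $d=(k-1)^2$. The usual theory of Euclidean functionals does not suffice, for two reasons.

\begin{enumerate}
\item A simplex of small volume need not be small. For instance, the smallest triangle spanned by a planar sample has diameter of order one \cite{GJ}. The nearest neighbor argument which gives $\beta_{1,d}>0$ is therefore unavailable.
\item When a vertex is deleted from a path, the triangle inequality repairs the path at no cost. There is no such repair for a surface, which may depend heavily on a few vertices in unusual position.
\end{enumerate}

Both effects really occur. When $d\le(k-1)^2$, a rare set of $k$ almost collinear points can be shared by many long thin simplices, and this lowers the order of the minimum. When $d\ge(k-1)^2+2$, we show that thin simplices, although plentiful, can seldom be fitted together.

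The functional is defined in Section \ref{sec2}, and Section \ref{sec3} states its asymptotics. Section \ref{sec4} applies them to surfaces with a prescribed boundary. Section \ref{sec5} lists what remains open. The proofs, in Section \ref{sec6}, combine subadditivity, integral geometry and a counting argument on the dual graph of a triangulation.

\section{The functional: Spheres through finite sets}\label{sec2}

Throughout, $2\le k<d$ are integers. The letters $c,C$ denote positive constants which may change from line to line and, unless stated otherwise, depend only on $k$ and $d$. For a set $S$ of $j+1$ points of $\R^d$, let $\vol(S)$ be the $j$-dimensional volume of its convex hull, with $\vol(S)=1$ if $j=0$. We write $S+x$ and $S-x$ for $S\cup\{x\}$ and $S\setminus\{x\}$, and $\#S$ for the cardinality of $S$.

A \textit{spanning sphere} of a finite set $X\subset\R^d$ is an abstract simplicial complex $T$ with vertex set $X$ which is a piecewise linear $k$-sphere. Its faces with $k+1$ and $k$ vertices are its \textit{facets} and \textit{ridges}. Each ridge lies in exactly two facets, which are then called adjacent, and the resulting \textit{dual graph} is connected. The volume $\vol(T)$ is the sum of the volumes of the facets. Our functional is
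\[
V(X):=\min\{\vol(T): T\text{ is a spanning sphere of }X\},
\]
with $V(X):=0$ if $\#X\le k+1$. For $k=1$ this definition would give the length of the shortest tour. As in the classical Plateau problem, the surface is allowed to cross itself. If $d\ge2k+1$ and $X$ is in general position, it never does.

We use two standard ways of building spheres \cite{RS}.

\begin{description}
\item[The connected sum.] Take two spheres with disjoint vertex sets, delete one facet from each, and join the two holes by a cylinder, triangulated with $k(k+1)$ facets and no new vertices. The result is a sphere.
\item[The join with a cycle.] Take a set $J$ of $k$ points and $m\ge3$ further points $v_1,\dots,v_m$, and put $v_{m+1}=v_1$. The sets $(J-x)+v_i+v_{i+1}$, for $x\in J$ and $1\le i\le m$, are the facets of a sphere. It is the join of the $(k-2)$-sphere $\partial J$ with a circle.
\end{description}

\section{Asymptotics}\label{sec3}

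Let $G\subset\R^d$ be a bounded Borel set with $|G|>0$. Let $X_1,X_2,\dots$ be independent and uniform on $G$, and put $\calX_n:=\{X_1,\dots,X_n\}$.

\begin{theorem}\label{limit}
There is a constant $\beta_{k,d}\in[0,\infty)$, not depending on $G$, such that
\[
\lim_{n\to\infty}\frac{V(\calX_n)}{n^{1-k/d}}=\beta_{k,d}\,|G|^{k/d}\qquad\text{a.s.}
\]
\end{theorem}

This is a true analogue of (\ref{bhh}) only if the constant is positive. The next two theorems are our main results.

\begin{theorem}\label{positive}
If $d\ge(k-1)^2+2$, then $\beta_{k,d}>0$.
\end{theorem}

\begin{theorem}\label{zero}
If $k<d\le(k-1)^2$, then $\beta_{k,d}=0$. Moreover, when $G$ is the unit cube,
\[
\EE V(\calX_n)\le Cn^{1-k/d-c}.
\]
\end{theorem}

For $k=2$, Theorem \ref{positive} covers every $d\ge3$. In particular, the least area of a polyhedral sphere through $n$ uniform points of a solid $G\subset\R^3$ is asymptotic to a positive constant times $|G|^{2/3}n^{1/3}$. For $k=d-1$, Theorem \ref{zero} covers every $d\ge4$, so the law for hypersurfaces holds only in the plane and in three-space. Self-crossings are not the cause of the failure: Theorem \ref{zero} applies to $k=4$, $d=9$, where every spanning sphere is almost surely embedded.

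The three theorems remain true, with the same proofs and possibly another constant, if the minimum is taken over all closed connected piecewise linear $k$-manifolds with vertex set $\calX_n$.

\section{Application to the problems of Plateau and Douglas}\label{sec4}

Let $k=2$, and let $\Gamma$ consist of $h\ge1$ closed polygons in $\R^d$, with $m$ corners in all. Let $A(\Gamma,X)$ be the least area of a triangulated sphere with $h$ holes whose boundary cycles are these polygons and whose set of interior vertices is $X$. The case $h=1$ is Plateau's problem, and $h\ge2$ is Douglas's problem in genus zero.

\begin{theorem}\label{plateau}
Let $d\ge3$. For Lebesgue almost every position of the $m$ corners,
\[
\lim_{n\to\infty}\frac{A(\Gamma,\calX_n)}{n^{1-2/d}}=\beta_{2,d}\,|G|^{2/d}>0\qquad\text{a.s.}
\]
\end{theorem}

\begin{proof}
For the upper bound, span $\Gamma$ by any admissible surface that uses a fixed number of the first sample points and has a facet disjoint from $\Gamma$. Take its connected sum with an optimal sphere through the other points, and apply Theorem \ref{limit}.

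For the lower bound, fix a cube $Q\supset G$ with $|Q|>|G|$. Let $U_1,U_2,\dots$ be independent and uniform on $Q$, and put $\calU_n:=\{U_1,\dots,U_n\}$ and $a_n:=\beta_{2,d}(n/|Q|)^{1-2/d}$. Apply Theorem \ref{limit} in $Q$ and condition on the first $m+h$ points. We find that for almost every set $Z$ of $m+h$ points of $Q$,
\[
V(Z\cup\calU_n)\sim|Q|\,a_n\qquad\text{a.s.}
\]
Use $m$ points of $Z$ as the corners, and the other $h$ as apexes of cones which close the holes. A connected sum gives
\[
V(Z\cup\calU_n)\le A(\Gamma,\calU_n\cap G)+V(\calU_n\setminus G)+O(1).
\]
By Theorem \ref{limit}, $V(\calU_n\setminus G)\sim|Q\setminus G|\,a_n$. Hence $A(\Gamma,\calU_n\cap G)\ge(|G|-o(1))a_n$. The $U_i$ which fall in $G$ form a uniform sample from $G$, and $\#(\calU_n\cap G)\sim n|G|/|Q|$. This proves the claim for almost all corners in $Q$, and countably many cubes cover all positions.
\end{proof}

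\section{Conclusions}\label{sec5}

For uniform samples, the law (\ref{bhh}) extends to surfaces of least area in every dimension. For $k\ge3$ it holds above the dimension $d=(k-1)^2+1$ and fails below it. We have not decided whether $\beta_{k,d}$ is positive at that dimension. The first such case is $k=3$, $d=5$.

We also do not identify the limit for nonuniform densities, for a prescribed positive genus, or for surfaces in $\R^3$ which are required to be embedded.

\section{Proofs and technical results}\label{sec6}

Let $\calP$ be a Poisson process of intensity one on $\R^d$. Almost surely its points are in general position. Put $Q_R:=[0,R)^d$ and
\[
\varphi(R):=R^{-d}\,\EE V(\calP\cap Q_R),\qquad R\ge1.
\]
We often use the Mecke formula \cite[Theorem 4.4]{LP}. It states that, for $f\ge0$, the expected sum of $f(x_1,\dots,x_m,\calP)$ over $m$-tuples of distinct points of $\calP$ equals
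\[
\int\EE f(x_1,\dots,x_m,\calP\cup\{x_1,\dots,x_m\})\,dx_1\cdots dx_m .
\]

The first lemma is the familiar space-filling curve bound; see \cite{Steele97}.

\begin{lemma}\label{order}
Let $1\le p\le m$. Any $n$ points in a subset of $\R^m$ of diameter $D$ can be ordered so that $\sum_i|x_{i+1}-x_i|^p\le C_mD^pn^{1-p/m}$.
\end{lemma}

\begin{proof}
Order the points along a curve which fills a cube of side $D$ and is H\"older continuous with exponent $1/m$. This gives the case $p=m$. The other cases follow from H\"older's inequality.
\end{proof}

\begin{lemma}\label{sub}
Let $X,Y$ be disjoint finite subsets of a set of diameter $D$. Then
\begin{align}
V(X\cup Y)&\le V(X)+V(Y)+CD^k,\label{s1}\\
V(X\cup Y)&\le V(X)+CD^k(\#Y)^{1-k/d}.\label{s2}
\end{align}
There is a constant $C_1$ such that $W(X,Q):=V(X\cap Q)+C_1\operatorname{side}(Q)^k$ satisfies
\begin{equation}\label{s3}
W(X,Q)\le\sum_{i=1}^{2^d}W(X,Q^i)
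\end{equation}
whenever a cube $Q$ is partitioned into $2^d$ congruent cubes $Q^i$.
\end{lemma}

\begin{proof}
If both sets have at least $k+2$ points, then (\ref{s1}) follows from a connected sum. If only one does, insert each point of the other by subdividing a facet. If neither does, $X\cup Y$ has boundedly many points and the bound is trivial.

Next let $\#Y\ge k+2$, and order $Y$ by Lemma \ref{order} with $p=k$. The sets of $k+2$ consecutive points form a $(k+1)$-ball whose boundary is a spanning sphere of $Y$. Each facet has diameter at most the sum of $k+1$ consecutive steps. Therefore $V(Y)\le CD^k(\#Y)^{1-k/d}$, and (\ref{s2}) follows from (\ref{s1}).

Finally, (\ref{s1}) gives $V(X\cap Q)\le\sum_iV(X\cap Q^i)+C\operatorname{side}(Q)^k$. Since $2^{d-k}>1$, this yields (\ref{s3}) for large $C_1$.
\end{proof}

The next two lemmas count thin simplices. The quantity
\[
\kappa:=d-(k-1)^2
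\]
enters through the first of them.

\begin{lemma}\label{count}
Suppose that $\kappa>0$. Consider the $(x_1,\dots,x_k)\in(\R^d)^k$ for which $S=\{0,x_1,\dots,x_k\}$ satisfies $\vol(S)\le a$ and $\vol(S-x_i)\le g_i$, $1\le i\le k$. They form a set of measure at most
\[
Ca^{\kappa}\,(g_1\cdots g_k)^{k-1}.
\]
\end{lemma}

\begin{proof}
The linear Blaschke--Petkantschin formula \cite[Theorem 7.2.1]{SW} shows that, for a function $f\ge0$ of the inner products of $k$ vectors,
\[
\int_{(\R^d)^k}f=C\int_{(\R^k)^k}f\,|\det M|^{d-k}\,dM,
\]
where $M$ is the matrix with these vectors as columns. Substitute $N=M^{-1}$, so that $dM=|\det N|^{-2k}dN$. The $i$th row of $N$ has length $\vol(S-x_i)/(k\vol(S))$.

The matrices with rows of lengths at most $\rho_1,\dots,\rho_k$ and with $|\det N|\le u$ have measure at most $Cu\prod_i\rho_i^{k-1}$. To see this, scale the rows so that all $\rho_i=1$, and write $|\det N|=\ell_1\cdots\ell_k$, where $\ell_i$ is the distance of the $i$th row from the span of the earlier rows. Integrating over the last row gives at most $Cu/(\ell_1\cdots\ell_{k-1})$. This is integrable, because $\ell_1,\dots,\ell_{k-1}$ are distances from subspaces of codimension at least two.

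The range $v/2<\vol(S)\le v$ therefore contributes at most
\[
Cv^{d+k}\cdot v^{-1}\prod_i(g_i/v)^{k-1}=Cv^\kappa\prod_ig_i^{k-1}.
\]
Now sum over $v=a,a/2,a/4,\dots$.
\end{proof}

Any vertex of a simplex may serve as the origin in Lemma \ref{count}, so we may use any $k$ of its $k+1$ ridges. For a set $F$ of $k+1$ points, let $\rho(F):=\max_{y\in F}\vol(F-y)$ be the volume of its largest ridge.

\begin{lemma}\label{step}
Let $H$ be a set of $k$ points with $0<g:=\vol(H)\le\rho$. The points $z$ with $\vol(H+z)\le a$ and $\rho(H+z)\le\rho$ lie in a convex body $D\supset H$ with
\[
|D|\le Ca^{d-k+1}\rho^{k-1}g^{1-d}.
\]
If $B$ is a set of $k-1$ points, $y\in H$ and $\vol(B+y)>0$, then the points $z\in D$ with $\vol(B+z)\le\varepsilon\vol(B+y)$ have measure at most $C\varepsilon|D|$.
\end{lemma}

\begin{proof}
The distance from $z$ to the affine hull of $H$ is at most $ka/g$. Let $\mu_y$, $y\in H$, be the barycentric coordinates of the projection of $z$ on this hull. Then $|\mu_y|g\le\vol(H-y+z)\le\rho$. These conditions define $D$, and $|D|\le Cg(\rho/g)^{k-1}(a/g)^{d-k+1}$.

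For the second claim we may assume $\varepsilon\le1/2$. Let $\ell$ be the affine function which vanishes on $B$, equals $1$ at $y$, and has its gradient along the perpendicular from $y$ to the affine hull of $B$. The points in question satisfy $|\ell|\le\varepsilon$. If there are any, then $\ell(D)$ is an interval of length at least $1/2$. Comparing $D$ with the cones over a section shows that the image under $\ell$ of the uniform law on $D$ has density at most $2d$.
\end{proof}

We now show that thin simplices seldom fit together. Fix the constants
\[
\eta:=\frac1{6d},\qquad\delta:=\frac{\eta}{2d},\qquad\theta:=\frac{\delta}{14d},\qquad\gamma:=\frac{\theta}{4k^2},
\]
\[
q:=\binom{k+3}{2},\qquad K:=\bigl(2(k+2)^q\bigr)^{1/\theta},\qquad\Lambda:=(k+1)^{1/\gamma}.
\]
One configuration has to be set aside. A \textit{spike} of a sphere $T$ consists of a set $A$ of $k+2$ vertices and a vertex $w\in A$ such that $A-w$ is not a facet, while for every $y\in A-w$ the set $A-y$ is a facet and
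\[
\vol(A-w)\le\Lambda^{-1}\vol(A-y).
\]
Replacing these $k+1$ facets by $A-w$ removes the spike, and leaves a sphere with one vertex fewer and smaller volume. Call $T$ \textit{reduced} if it has no spike.

Call a set $F$ of $k+1$ points of $\calP\cap Q_R$ \textit{$r$-exceptional} if $r\le\rho(F)<2r$ and the following holds. There is a reduced sphere with at least $k+4$ vertices, all in $\calP\cap Q_R$, which has $F$ as a facet and in which every facet $F'$ within dual distance $q$ of $F$ satisfies
\begin{equation}\label{near}
\vol(F')\le a:=(2Kr)^\theta,\qquad\rho(F')\le2Kr.
\end{equation}

\begin{lemma}\label{rare}
Suppose that $\kappa\ge2$. There is $r_0=r_0(k,d)$ such that, for $r\ge r_0$, the expected number of $r$-exceptional sets is at most $CR^dr^{-2\theta}$.
\end{lemma}

\begin{proof}
The hypothesis implies
\begin{equation}\label{arith}
d\ge2k-1,\qquad2d\ge k(k+1),\qquad\frac{2k(k-1)}{d-1}\le\frac52.
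\end{equation}
Indeed, at $d=(k-1)^2+2$ these read $(k-2)^2\ge0$, $(k-2)(k-3)\ge0$ and $(k-3)^2+1\ge0$.

We extend each exceptional $F$ to a tuple of at most $k+4$ distinct points which satisfies certain inequalities. By the Mecke formula, the expected number of such tuples is at most $R^d$ times their measure with one point held fixed. We call this measure their \textit{density}. The symbol $\lesssim$ hides a factor $Cr^{5d\theta}$, which absorbs all the powers of $a$ and of $\log r$ that occur. Since $5d\theta-\delta/2\le-2\theta$, it suffices to show that the density is $\lesssim r^{-\delta/2}$ in each case below.

Let $H$ be the largest ridge of $F$. Write $F=H+x$, let $H+u$ be the other facet containing $H$, and put $A:=H+x+u$. Define
\[
P:=\{w\in A: A-w\text{ is not a facet}\}.
\]
Then $P\subset H$. Also $P\ne\varnothing$, since the sphere is not the boundary of $A$. For $w\in P$ and $y\in A\setminus P$, call the ridge $A-w-y$ an \textit{exit}. One of the two facets containing it is $A-y$, and the other has a vertex outside $A$. Let $g$ be the largest volume of an exit, and let $z\notin A$ be the vertex beyond that exit.

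\medskip
\textit{Case} 1: $g\le r^{1-\delta}$. Put $v^*:=\max_{y\in A}\vol(A-y)$. We first claim that
\begin{equation}\label{flat}
\vol(A-w)\le Cv^*g/r\qquad\text{for }w\in P.
\end{equation}
Let $B:=H-w$, and let a bar denote the component of a point orthogonal to the affine hull of $B$. Since $B+x$ and $B+u$ are exits, $|\bar x|$ and $|\bar u|$ are at most $Cg/\vol(B)$. Both $x$ and $u$ lie within $kv^*/r$ of the affine hull of $H$, so $\bar x$ and $\bar u$ lie within this distance of the line $\R\bar w$. Hence
\[
\vol(A-w)\le\vol(B)\,|\bar x\wedge\bar u|\le\vol(B)\,(|\bar x|+|\bar u|)\,kv^*/r,
\]
which proves (\ref{flat}).

Fix $w\in P$. There is a point $w'\in A-w$ which also satisfies $\vol(A-w')\le Cv^*g/r$. If $\#P\ge2$, this follows from (\ref{flat}). If $P=\{w\}$, it follows from (\ref{flat}) and the absence of spikes. Choose $y^*$ with $\vol(A-y^*)=v^*$. For large $r$ we have $y^*\notin P$ and $y^*\ne w'$. Thus $F^*:=A-y^*$ is a facet, equal or adjacent to $F$, and $F^*-w$ is an exit.

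Let $g_1\ge1$ be an upper bound for $g$. Let $g_2$ be the least number of the form $2^ig_1$, $i\ge0$, with $\vol(F^*-w')\le g_2$. It takes $O(\log r)$ values. For given $g_1$ and $g_2$, Lemma \ref{count} bounds the density of $F^*$ by
\[
Ca^\kappa(g_1g_2)^{k-1}r^{(k-1)(k-2)}.
\]
Given $F^*$, project $y^*$ on its affine hull. The barycentric coordinate of the projection at $y\in F^*$ is at most $\vol(A-y)/v^*$ in absolute value. This is at most $1$ for all $y$, and at most $Cg_1/r$ for $y=w,w'$. So the projection lies in a set of $k$-volume at most $Ca(g_1/r)^2$.

The distance from $y^*$ to this hull is $(k+1)\vol(A)/v^*$. It is at most the distance from $u$ to the hull of $F$, and hence at most $ka/r$. It is also at most $k\vol(A-w')/\vol(F^*-w')$. Using the first bound if $g_2=g_1$ and the second otherwise, we see that it is at most $Cag_1/(rg_2)$. As $d-k\ge k-1$, the density of $A$ is at most
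\begin{equation}\label{ring}
Ca^{2d}\sum_{g_2}(g_1g_2)^{k-1}r^{(k-1)(k-2)}\Bigl(\frac{g_1}{r}\Bigr)^2\Bigl(\frac{g_1}{rg_2}\Bigr)^{d-k}
\le Ca^{2d}(\log r)\,g_1^{2k}\,r^{-1-\kappa}.
\end{equation}

Put $f_0:=(k-1)/(d-1)$. If $g\le r^{f_0}$, take $g_1=r^{f_0}$. By (\ref{arith}) and (\ref{ring}), the density is then $\lesssim r^{-1/2}$. Otherwise $g_1/2<g\le g_1$ for one of $O(\log r)$ numbers $g_1=r^f$ with $f_0\le f\le1-\delta$. We then add the point $z$ and apply Lemma \ref{step}. The density of $A+z$ is $\lesssim r^{\psi(f)}$, where
\[
\psi(f):=2kf-1-\kappa+(k-1)-(d-1)f.
\]
The function $\psi$ is affine, with $\psi(f_0)\le-1/2$ and $\psi(1)=k(k+1)-2d\le0$. Hence $\psi(f)\le-(1-f)/2\le-\delta/2$, as required.

\medskip
\textit{Case} 2: $g>r^{1-\delta}$. Put $A_1:=F$, $A_2:=A$ and $A_3:=A+z$. Apply Lemma \ref{count} to $F$, and then Lemma \ref{step} to $u$ and to $z$. By (\ref{arith}), the density of $A_3$ is
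\begin{equation}\label{base}
\lesssim r^{k(k-1)}\cdot r^{k-d}\cdot r^{k-d+d\delta}\le r^{d\delta}=r^{\eta/2}.
\end{equation}
It is enough to improve this by a factor $Cr^{-\eta}$.

At most $q$ facets have all their vertices in $A_3$, and the sphere has a vertex outside $A_3$. Since the dual graph is connected, some facet within distance $q$ of $F$ has the form $H'+z'$, with $H'\subset A_3$ and $z'\notin A_3$. If $\vol(H')\ge r^{1-3\eta}$, we add $z'$ to the tuple. By Lemma \ref{step}, this multiplies (\ref{base}) by at most $r^{k-d+3d\eta}\le r^{-1/2}$.

Otherwise there is a least $i\in\{1,2,3\}$ such that some $k$ points of $A_i$ span a volume less than $r^{1-i\eta}$. If $i=1$, Lemma \ref{count} gains a factor $r^{-(k-1)\eta}$. If $i\ge2$, these $k$ points consist of the point just added, $u$ or $z$, and a set $B\subset A_{i-1}$. The ridge across which that point was added lies in $A_{i-1}$ and contains some $y\notin B$. By the choice of $i$, $\vol(B+y)\ge r^{1-(i-1)\eta}$. The second part of Lemma \ref{step} now gains a factor $Cr^{-\eta}$.
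\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}]
The argument follows the subadditive method of \cite{BHH,Steele81}. Since we have no bound on the effect of deleting points, we control the variance by subadditivity alone, as in the lemma of Kesten and Hammersley \cite{Hammersley}.

\textit{Step} (a). By (\ref{s2}) with $X=\varnothing$ and Jensen's inequality, $\varphi$ is bounded. Fix $R_0\le R$, choose $j$ with $R\le2^jR_0<2R$, and iterate (\ref{s3}) for $X=\calP\cap Q_R$ in $Q_{2^jR_0}$. The cubes of side $R_0$ which straddle the boundary of $Q_R$ contribute $O(R^{d-1})$ to the mean. Therefore
\[
\limsup_{R\to\infty}\varphi(R)\le\varphi(R_0)+2^dC_1R_0^{k-d}.
\]
It follows that $\beta=\beta_{k,d}:=\lim_{R\to\infty}\varphi(R)$ exists.

\textit{Step} (b). Fix $R\ge1$ and put $Y_j:=(2^jR)^{-d}W(\calP,Q_{2^jR})$. By (\ref{s3}), $Y_j$ is the average of $2^d$ independent copies of $Y_{j-1}$, minus a random variable $D_j\ge0$. The means $\EE D_j=\EE Y_{j-1}-\EE Y_j$ are summable. Let $\xi_j:=(2^jR)^{-d}\#(\calP\cap Q_{2^jR})-1$. By (\ref{s2}), $D_j\le C(2+|\xi_j|)$, so that $D_j^2\le CD_j+C\xi_j^2$. Hence $\sum_j\EE D_j^2<\infty$. Since
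\[
\sqrt{\Var Y_j}\le2^{-d/2}\sqrt{\Var Y_{j-1}}+\sqrt{\EE D_j^2},
\]
we conclude that $\sum_j\Var Y_j<\infty$.

Let $U_1,U_2,\dots$ be independent and uniform on $Q_1$, and let $N(\tau)$ be an independent Poisson counting process of rate one. For a Borel set $B\subset Q_1$, write $V_n(B):=V(\{U_1,\dots,U_n\}\cap B)$. Put $\tau_j:=(2^jR)^d$. Scaling, Chebyshev's inequality and the Borel--Cantelli lemma give
\begin{equation}\label{cube}
\tau_j^{k/d-1}V_{N(\tau_j)}(Q_1)\to\beta\qquad\text{a.s.}
\end{equation}

\textit{Step} (c). Dilate $Q_1$ by $2^jR$ and divide it into $2^{dj}$ cubes of side $R$. Let $p_i$ be the fraction of the $i$th cube occupied by the dilated set $B$. Let $Z_i$ be the value of $V$ on the dilated points $U_1,\dots,U_{N(\tau_j)}$ which lie in this part of the cube. By (\ref{s3}),
\[
\tau_j^{k/d-1}V_{N(\tau_j)}(B)\le\tau_j^{-1}\sum_iZ_i+C_1R^{k-d}.
\]
The $Z_i$ are independent, and their variances are bounded by a constant $C_R$. We have $\EE Z_i\le C_Rp_i$. We also have $\EE Z_i\le R^d\varphi(R)+C_R(1-p_i)$, because the restriction to $B$ matters only if a point of the cube falls outside $B$. A convex combination of these bounds gives
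\[
\EE Z_i\le p_iR^d\varphi(R)+2C_Rp_i(1-p_i).
\]
The average of the $p_i$ is $|B|$. The average of $p_i(1-p_i)$ tends to zero by Lebesgue's density theorem. Hence, almost surely,
\[
\limsup_{j\to\infty}\tau_j^{k/d-1}V_{N(\tau_j)}(B)\le|B|\varphi(R)+C_1R^{k-d}.
\]
Replacing $R$ by $2^mR$ does not change the left side. It is therefore at most $\beta|B|$.

\textit{Step} (d). By (\ref{s2}), $V_n(B)\le V_m(B)+C(n-m)^{1-k/d}$ for $m\le n$. Given $\varepsilon>0$, finitely many values of $R$ provide, for every large $n$, terms $\tau,\tau'$ of the corresponding sequences with
\[
(1-\varepsilon)n\le N(\tau)\le n\le N(\tau')\le(1+\varepsilon)n.
\]
Thus (\ref{cube}) and Step (c) give, almost surely,
\[
n^{k/d-1}V_n(Q_1)\to\beta,\qquad\limsup_{n\to\infty}n^{k/d-1}V_n(B)\le\beta|B|.
\]
The same upper bound holds for $Q_1\setminus B$, and $V_n(Q_1)\le V_n(B)+V_n(Q_1\setminus B)+C$. Hence $n^{k/d-1}V_n(B)\to\beta|B|$. After a translation and a dilation we may take $B=G$. The $U_i$ which fall in $G$ form a uniform sample from $G$, and their number is asymptotic to $n|G|$. The theorem follows.
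\end{proof}

\begin{proof}[Proof of Theorem \ref{positive}]
Let $n:=\#(\calP\cap Q_R)$, and suppose that $n\ge k+2$. Let $T$ be an optimal spanning sphere of these points. Remove spikes one at a time until a reduced sphere $T'$ remains. We show that $T'$ has few facets of small volume, and then return to $T$.

\textit{Part} I. For a facet $F$ of $T'$, define
\[
\size(F):=\max\bigl\{\rho(F),\ \vol(F)^{1/\theta},\ \vol(F)^{-1/k^2}\bigr\}.
\]
Call $F$ a \textit{peak} if every facet within dual distance $q$ has size at most $K\size(F)$. We count the peaks according to which term gives the maximum.

If it is the second term, there are at most $\vol(T)s^{-\theta}$ peaks of size at least $s$. If it is the third term and the size lies in $[r,2r)$, then $\vol(F)\le r^{-k^2}$ and $\rho(F)\le2r$. By Lemma \ref{count}, the expected number of such sets is at most $CR^dr^{-1}$. If it is the first term and the size lies in $[r,2r)$, then (\ref{near}) holds. So $F$ is $r$-exceptional, unless $T'$ has at most $k+3$ vertices. In that event there are at most $q$ facets, and $q\le CR^dr^{-2\theta}$ because $r\le CR^{k-1}$.

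By Lemma \ref{rare}, for $r\ge r_0$ the number $M_r$ of peaks with size in $[r,2r)$ given by the first or third term has mean at most $CR^dr^{-2\theta}$. Put $M:=\vol(T)+\sum_r(2r)^\theta M_r$, where $r$ runs over $r_0,2r_0,4r_0,\dots$, and put $M:=0$ if $n\le k+1$. Then $\EE M\le CR^d$, and for $s\ge r_0$ there are at most $Ms^{-\theta}$ peaks of size at least $s$.

From a facet which is not a peak we can move, within distance $q$, to a facet more than $K$ times larger in size. Starting from a facet of size at least $s$, we reach after some number $j\ge0$ of moves a peak of size at least $K^js$. A given peak can be reached in $j$ moves from at most $(k+2)^{qj}$ facets. So the number of facets of size at least $s\ge r_0$ is at most
\[
\sum_{j\ge0}(k+2)^{qj}M(K^js)^{-\theta}=2Ms^{-\theta}.
\]
In particular, for small $v$, at most $2Mv^{4\gamma}$ facets of $T'$ have volume at most $v$. Summing over dyadic ranges of $v$, we get, for all sufficiently small $\alpha>0$,
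\begin{equation}\label{small}
\sum_{F\in T':\,\vol(F)<\alpha}\vol(F)^{-2\gamma}\le CM\alpha^{2\gamma}.
\end{equation}

\textit{Part} II. Each removal of a spike merges $k+1$ facets into one. Thus each facet $F$ of $T'$ is the root of a tree whose leaves are facets of $T$, and these sets of leaves partition the facets of $T$. Let $m(F)$ be the number of leaves, let $j$ be the depth of the tree, and let $F_0$ be a deepest leaf. Then $\vol(F)\le\Lambda^{-j}\vol(F_0)$, so
\[
1\le m(F)\le(k+1)^j\le\bigl(\vol(F_0)/\vol(F)\bigr)^\gamma.
\]
If $\vol(F)\ge\alpha$, this gives $m(F)\le\vol(F_0)/\alpha$. In every case it gives
\[
m(F)\le\max\{\vol(F_0),1/\vol(F)\}^{2\gamma}\le\vol(F_0)+\vol(F)^{-2\gamma}.
\]
The sphere $T$ has at least $n/(k+1)$ facets. Summing over $F$ and using (\ref{small}), we obtain
\[
\frac{n}{k+1}-1\le\frac{V(\calP\cap Q_R)}{\alpha}+CM\alpha^{2\gamma},
\]
which is also true when $n\le k+1$. Take expectations, divide by $R^d$ and let $R\to\infty$. This yields
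\[
\frac1{k+1}\le\frac{\beta_{k,d}}{\alpha}+C\alpha^{2\gamma}.
\]
Choosing $\alpha$ small, we conclude that $\beta_{k,d}>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zero}]
The hypothesis forces $k\ge3$ and $d\ge4$. For large $L$, put
\[
R:=L^2,\qquad b:=L^{1/(4d^2)},\qquad t:=L^{-\frac1{k-1}-\frac1d}\,b^{\frac{k-1/2}{d(k-1)}},\qquad s:=\frac{tL}{b},
\]
and $\nu:=s^d(st^{d-1})^{k-2}$. Direct substitution gives
\begin{equation}\label{par}
\nu=L^{-1}b^{3/2-d},\qquad1\le s\le L/b,\qquad t\le L^{-1/(d-1)},\qquad st^{d-1}\le1/b.
\end{equation}
The hypothesis also says that $1/(k-1)\le(k-1)/d$, and so
\begin{equation}\label{gain}
L^{1-\frac1{d-1}}\,t^{k-2}\le bL^{\frac1{k-1}-\frac{k-2}{d}-\frac1{d-1}}\le bL^{\frac1d-\frac1{d-1}}\le b^{-3}.
\end{equation}

\textit{Step} (a). Given points $x_1,\dots,x_k$, let $\omega$ be the unit vector from $x_1$ towards $x_k$. Write each $y\in\R^d$ as $x_1+\xi(y)\omega+\zeta(y)$, with $\zeta(y)\perp\omega$. A $k$-tuple of points of $\calP$ is a \textit{needle} if
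\[
2is\le\xi(x_i)\le(2i+1)s,\qquad|\zeta(x_i)|\le t\qquad(2\le i\le k).
\]
Its \textit{tube} is $\{y:L\le\xi(y)\le2L,\ |\zeta(y)|\le b\}$. For large $L$, a needle is determined by its set of points. It is \textit{isolated} if it shares no point with another needle.

By the Mecke formula, needles occur with intensity $c\nu$. The number $N_x$ of needles whose tube contains a given location $x$ therefore has mean $\lambda=c\nu Lb^{d-1}=cb^{1/2}$.

Insert a given needle into $\calP$. The expected number of needles sharing exactly one point with it is at most $C\nu$. Any other needle which meets it shares two points with it and has at least one new point. Each new point lies within $Cs$ of the two shared points, and within $Ct$ of the line through them. By (\ref{par}), the expected number of other needles meeting the given one is thus at most $C/b$. It follows that $\Var N_x\le C\lambda$, and that the expected number of nonisolated needles counted by $N_x$ is at most $C\lambda/b$. Hence $x$ lies in the tube of an isolated needle with probability at least $1-Cb^{-1/2}$.

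Call a point of $\calP\cap Q_R$ \textit{covered} if it belongs to no needle and lies in the tube of an isolated needle contained in $Q_R$. The last requirement is automatic for points at distance more than $3L$ from the boundary of $Q_R$. By the Mecke formula, the expected number of points which are not covered is at most
\[
CR^d(\nu+b^{-1/2}+L/R)\le CR^db^{-1/2}.
\]

Assign each covered point to one such needle. Keep only the needles which receive at least $(k+5)\lceil L/b\rceil$ points, and let $N$ be their number. Then $\EE N\le C\nu R^d$. The expected number of points assigned to discarded needles is at most $C\nu R^dL/b\le CR^db^{-1/2}$.

\textit{Step} (b). Let $J$ be a needle which was kept. By the pigeonhole principle, $k+2$ of the points assigned to it lie in a set of diameter at most $3b$. Reserve them, and let $m\ge3$ be the number of its other assigned points. For each of these points $v$, put $\pi(v):=\zeta(v)/\xi(v)$. These slopes lie in a ball of radius $b/L$ in $\R^{d-1}$. By Lemma \ref{order}, the points can be arranged in a cycle with
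\[
\sum_{i=1}^mL\,|\pi(v_{i+1})-\pi(v_i)|\le Cb\,m^{1-\frac1{d-1}}.
\]
Form the join of $\partial J$ with this cycle.

To bound the volume of a facet $(J-x)+v+v'$, apply the shear $\zeta\mapsto\zeta-\xi\pi(v)$. It changes $k$-volumes by a bounded factor. After the shear, $\zeta(v)=0$, the points of $J$ have $|\zeta|\le t+Csb/L\le Ct$, and $|\zeta(v')|\le2L|\pi(v')-\pi(v)|$. All these points have $0\le\xi\le2L$. Expand the exterior product of the $k$ edges at $v$. Each nonzero term contains $\omega$ at most once, so
\[
\vol\bigl((J-x)+v+v'\bigr)\le CLt^{k-2}\bigl(t+L|\pi(v')-\pi(v)|\bigr).
\]
Sum over the facets and the needles, and apply H\"older's inequality. By (\ref{par}) and (\ref{gain}), the expected total volume of the joins is at most
\[
CR^dLt^{k-2}\bigl(t+b\nu^{\frac1{d-1}}\bigr)\le CR^d\,bL^{1-\frac1{d-1}}t^{k-2}\le CR^db^{-2}.
\]

\textit{Step} (c). Take the connected sum of each join with the boundary of the simplex on its $k+2$ reserved points. The new facets lie in a cylinder of length $2L$ and radius $b$, so each has volume at most $CLb^{k-1}$. The expected total cost is at most $C\nu R^dLb^{k-1}\le CR^db^{-1/2}$.

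We now have $N$ spheres with disjoint vertex sets, each having at least two facets of diameter at most $3b$ among its reserved points. Order the spheres by applying Lemma \ref{order}, with $p=k$, to one reserved point of each. Join consecutive spheres by connected sums at these small facets. This costs at most $CNb^k+CR^kN^{1-k/d}$. Finally add all the unused points of $\calP\cap Q_R$ by means of (\ref{s2}). By Step (a) and Jensen's inequality,
\[
\varphi(R)\le Cb^{-(1-k/d)/2}\le CR^{-c}.
\]
Hence $\beta_{k,d}=0$.

For the last assertion, use the notation of the proof of Theorem \ref{limit} with $\tau=n-n^{2/3}$. If $N(\tau)\le n$, then (\ref{s2}) gives $V_n(Q_1)\le V_{N(\tau)}(Q_1)+C(n-N(\tau))^{1-k/d}$. The opposite event has probability at most $n^{-1/3}$, and always $V_n(Q_1)\le Cn^{1-k/d}$. Taking expectations gives $\EE V_n(Q_1)\le Cn^{1-k/d-c}$.
\end{proof}

\end{document}
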